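\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\ex{\mathrm{ex}}

\title{A greedy proof for the hypergraph bipartite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform hypergraph obtained from $K_{s,t}$ by replacing the $t$ vertices on one side with disjoint sets of size $r-1$. Using a weighted form of dependent random choice, Brada\v{c}, Gishboliner, Janzer and Sudakov proved that
\[
\ex(n,K_{s,t}^{(r)})\le C_s\,t^{\frac1{s-1}}n^{r-\frac1{s-1}}
\]
whenever $s,t\ge2$ and $r\ge3$. We give a half-page proof, with $C_s=3s$: choose a matching greedily in the link of one vertex and apply the K\H{o}v\'ari--S\'os--Tur\'an count to it. The same matching yields their bounds for cycles and for bipartite graphs with bounded degrees on one side. We also give a short proof of the theorem of Ma and Yang that the exponent can be lowered when $r$ is odd and $s\ge3$.
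\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $H$, the Tur\'an number $\ex(n,H)$ is the maximum size of an $H$-free $r$-uniform hypergraph with $n$ vertices. When $H$ is $r$-partite, even its order of magnitude is rarely known. The basic example for graphs is $K_{s,t}$, where the double counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} gives the bound $O_s(t^{1/s}n^{2-1/s})$. This note concerns a hypergraph analogue. The hypergraph $K_{s,t}^{(r)}$ consists of an $s$-set $X$ and $(r-1)$-sets $Y_1,\dots,Y_t$, all pairwise disjoint, with an edge $\{x\}\cup Y_i$ for every $x\in X$ and every $i$.

The case $s=t=2$ grew out of a question of Erd\H{o}s \cite{Er} on hypergraphs in which disjoint pairs of edges have distinct unions. F\"uredi \cite{Fu} showed that for $r\ge3$ such hypergraphs have $O(n^{r-1})$ edges. His conjecture on the sharp bound was recently settled by Huang, Ma and Yang \cite{HMY} for $r\ge4$ and by Zhang \cite{Zh} for $r=3$. Larger $s$ and $t$ were first considered by Mubayi and Verstra\"ete \cite{MV}, who proved $\ex(n,K_{s,t}^{(3)})=O_{s,t}(n^{3-1/s})$. They also showed that $\ex(n,K_{2,t}^{(3)})$ is at most $t^4\binom n2$, and at least $\frac{2t-1}{3}\binom n2$ for infinitely many $n$. Ergemlidze, Jiang and Methuku \cite{EJM} lowered the upper bound to $O(tn^2\log t)$.

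Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} then removed the logarithm and improved the exponent for general $s$. Our main purpose is to give a simple proof of their theorem \cite[Theorem 1.1]{BGJS}, which we state with explicit constants.

\begin{theorem}\label{thm:main}
For all $s,t\ge2$, $r\ge3$ and $n\ge1$,
\[
\ex(n,K_{s,t}^{(r)})\le 3s\,t^{\frac1{s-1}}n^{r-\frac1{s-1}}.
\]
Moreover, $\ex(n,K_{2,t}^{(3)})\le(4t-2)\binom n2$.
\end{theorem}

The proof in \cite{BGJS} first passes to a subhypergraph with large minimum positive codegree. It then samples an $(r-1)$-tuple with probability inversely proportional to its codegree, bounds the $s$-th moment of the size of a random set by H\"older's inequality for three functions, and compares this with the expected number of bad $s$-sets.

We keep one idea from that proof, which is to look at each edge from its $(r-1)$-subset of largest codegree. The cleaning, the weights and the random choice are all replaced by one greedy selection. Applying the K\H{o}v\'ari--S\'os--Tur\'an count to a matching of $(r-1)$-sets is an older device (see \cite{MV,XZG}), which by itself gives the exponent $r-\frac1s$. The new point is that the matching can be found in the link of a single vertex. That vertex can then serve as one of the vertices of $X$, so only $s-1$ remain to be found.

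A construction in \cite{BGJS}, which we do not revisit, shows that the order of magnitude in Theorem \ref{thm:main} is correct for even $r$ and $t>(s-1)!$. For odd $r$ and $s\ge3$ it is not. This was proved for $r=3$ in \cite[Theorem 1.3]{BGJS}, with a saving of order $s^{-5}$ in the exponent, and for all odd $r$ by Ma and Yang \cite{MY}, with a saving of $\frac1{6(s+2)^2}$. We give a shorter proof, which saves slightly more.

\begin{theorem}\label{thm:odd}
Let $r\ge3$ be odd, let $s\ge3$ and put $\eps=\frac1{4s(s+4)}$. Then for every $t$,
\[
\ex(n,K_{s,t}^{(r)})=O_{r,s,t}\big(n^{r-\frac1{s-1}-\eps}\big).
\]
\end{theorem}

Dependent random choice has two further applications in \cite[Theorems 1.4 and 1.5]{BGJS}, and the greedy matching recovers both. For a bipartite graph $G$ with parts $X$ and $Y$, let $G_{X,Y}^{(r)}$ be the $r$-uniform hypergraph obtained by replacing the vertices of $Y$ with disjoint $(r-1)$-sets. When $G=C_{2t}$, it is denoted by $C_{2t}^{(r)}$.

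\begin{theorem}\label{thm:degree}
Let $s\ge2$ and $r\ge3$. If no vertex of $Y$ has more than $s$ neighbours in $G$, then $\ex(n,G_{X,Y}^{(r)})=O_{G,r}(n^{r-\frac1{s-1}})$.
\end{theorem}

\begin{theorem}\label{thm:cycle}
If $t\ge2$ and $r\ge3$, then $\ex(n,C_{2t}^{(r)})\le 6rtn^{r-1}$.
\end{theorem}

Section \ref{sec:upper} opens with the complete proof of Theorem \ref{thm:main}, followed by those of Theorems \ref{thm:degree} and \ref{thm:cycle}. Section \ref{sec:odd} treats odd uniformities, and Section \ref{sec:remarks} contains a few remarks. The proofs use no results from the papers cited above.

\section{Upper bounds}\label{sec:upper}

Let $\cG$ be an $r$-uniform hypergraph. For an $(r-1)$-set $T$, let $N(T)$ be the set of vertices $v$ for which $T\cup\{v\}$ is an edge, and call $d(T)=|N(T)|$ the \emph{codegree} of $T$. We use convexity in the following standard form. For integers $k\ge1$ and $a_1,\dots,a_m\ge0$,
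\begin{equation}\label{eq:convex}
\sum_i a_i\le (k-1)m+m^{1-\frac1k}\bigg(k!\sum_i\binom{a_i}{k}\bigg)^{\frac1k}.
\end{equation}
This follows from $k!\binom ak\ge\max(a-k+1,0)^k$ and the power mean inequality.

\begin{definition}
In each edge of $\cG$, fix an $(r-1)$-subset of largest codegree. We call it the \emph{base} of the edge, and we call the remaining vertex the \emph{apex}.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $r\ge3$ and let $E$ be a set of edges of an $r$-uniform hypergraph $\cG$ on $n$ vertices. Then there are a vertex $x$ and pairwise disjoint sets $T_1,\dots,T_m$, each the base of an edge in $E$ with apex $x$, such that
\[
|E|\le 3n^{r-2}\sum_{i=1}^m d(T_i).
\]
\end{lemma}

\begin{proof}
Some vertex $x$ is the apex of at least $|E|/n$ edges in $E$. List the bases of these edges. In step $i=1,2,\dots$, let $T_i$ be a set of largest codegree still on the list, and remove from the list all sets meeting $T_i$, including $T_i$ itself. Stop when the list is empty. The chosen sets are pairwise disjoint, so it is enough to show that step $i$ removes at most $3n^{r-3}d(T_i)$ sets.

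Let $T$ be removed in step $i$. As $|T|\ge2$, we can write $T=R\cup\{w\}$, where $R$ is an $(r-2)$-set meeting $T_i$. Since $T$ is the base of $T\cup\{x\}$ and was on the list when $T_i$ was chosen,
\[
d(R\cup\{x\})\le d(T)\le d(T_i).
\]
There are at most $(r-1)\binom n{r-3}\le3n^{r-3}$ possibilities for $R$. Given $R$, there are at most $d(T_i)$ possibilities for $w$, because $w\in N(R\cup\{x\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cG$ be $K_{s,t}^{(r)}$-free with $n$ vertices, and apply Lemma \ref{lem:greedy} to the set of all its edges. If some $s-1$ vertices belonged to $t$ of the sets $N(T_i)\setminus\{x\}$, then together with $x$ and the corresponding sets $T_i$ they would form a copy of $K_{s,t}^{(r)}$. Hence
\begin{equation}\label{eq:KST}
\sum_{i=1}^m\binom{d(T_i)-1}{s-1}\le(t-1)\binom{n-1}{s-1}.
\end{equation}
Since $m\le n$, inequality \eqref{eq:convex} with $k=s-1$ and $a_i=d(T_i)-1$ gives
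\[
\sum_{i=1}^m d(T_i)\le(s-1)n+t^{\frac1{s-1}}n^{2-\frac1{s-1}}\le s\,t^{\frac1{s-1}}n^{2-\frac1{s-1}}.
\]
Multiplying by $3n^{r-2}$ proves the first bound.

When $r=3$, the factor $3$ in the lemma can be replaced by $(r-1)\binom n{r-3}=2$, and $m\le\frac{n-1}2$. For $s=2$, \eqref{eq:KST} then gives $e(\cG)\le2n\big((t-1)(n-1)+m\big)\le(4t-2)\binom n2$.
\end{proof}

We turn to the other two applications of the lemma. The poor sets below are the sets which are not rich in the sense of \cite{BGJS}, and the embedding step is the one used there.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Take $s\ge2$ as small as the hypothesis allows. Adding isolated vertices to $X$ if necessary, assume that $k:=|X|\ge s$. Let $h$ be the number of vertices of $G_{X,Y}^{(r)}$, and let $\cG$ be $G_{X,Y}^{(r)}$-free with $n$ vertices. Call an $s$-set $S$ \emph{poor} if there are no $h$ pairwise disjoint sets $T$ with $S\subset N(T)$.

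Every $k$-set contains a poor set. Otherwise we could place $X$ on it and embed the $(r-1)$-sets one at a time, since among $h$ disjoint candidates one avoids all vertices used so far. By averaging, every set $W$ with $|W|\ge k$ has a vertex lying in at least $\binom ks^{-1}\binom{|W|-1}{s-1}\ge c(2r|W|)^{s-1}$ poor subsets of $W$, where $c=c(G,r)>0$.

Let $W_T$ consist of the vertices of $N(T)$ which lie in fewer than $c\,d(T)^{s-1}$ poor subsets of $N(T)$. By the previous paragraph, $|W_T|\le k+d(T)/(2r)$. Let $E$ be the set of edges whose apex $x$ and base $T$ satisfy $x\notin W_T$. As $\sum_Td(T)=re(\cG)$, we have $|E|\ge e(\cG)/2-kn^{r-1}$.

Apply Lemma \ref{lem:greedy} to $E$. A poor set containing $x$ lies in fewer than $h$ of the sets $N(T_i)$, so $c\sum_id(T_i)^{s-1}\le hn^{s-1}$. By convexity, $\sum_id(T_i)=O_{G,r}(n^{2-\frac1{s-1}})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
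Suppose that $e(\cG)>6rtn^{r-1}$ and apply Lemma \ref{lem:greedy} to all edges. The bipartite graph joining each $T_i$ to the vertices of $N(T_i)$ has at most $2n$ vertices and more than $2rtn$ edges, so it has a subgraph of minimum degree at least $rt$. In this subgraph, greedily build a path $T_{i_1},x_2,T_{i_2},\dots,x_t,T_{i_t}$ whose terms, viewed as subsets of $V(\cG)$, are pairwise disjoint and avoid $x$. This is possible because at each step fewer than $rt$ vertices of $\cG$ have to be avoided, and each of them blocks at most one candidate. Since $x\in N(T_{i_1})\cap N(T_{i_t})$, adding $x$ gives a copy of $C_{2t}^{(r)}$.
\end{proof}

\section{An improved upper bound for odd $r$}\label{sec:odd}

Our proof of Theorem \ref{thm:odd} follows the plan of Ma and Yang \cite{MY}, who show that the parts of a nearly extremal $r$-partite hypergraph must pair up. We pair up the vertices of individual edges instead. This removes the need for regularization and for a nested sequence of subhypergraphs.

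In this section $s\ge3$, $n$ is large, and implied constants may depend on $r$, $s$ and $t$. We write disjoint unions by juxtaposition, so $xAB$ stands for $\{x\}\cup A\cup B$. Put $D=n^{1-\frac1{s-1}}$ and $\lambda=n^{-\eps}$, so that the bound to be proved is $O(\lambda Dn^{r-1})$. As $D\ge n^{1/2}$, we have $\lambda D\to\infty$ and
\begin{equation}\label{eq:param}
D^{s-1}=n^{s-2},\qquad D^{-1/s}\le n^{-1/(2s)}=\lambda^{2s+8}.
\end{equation}

\begin{definition}
A \emph{split} of an edge $e$ is a triple $(x,A,B)$ with $e=xAB$ and $A,B\ne\emptyset$. Let $c(x,y,B)$ be the number of sets $A'$ such that $xA'B$ and $yA'B$ are both edges, where $y=x$ is allowed, and let
\[
q(x,A,B)=\sum_{y\in N(AB)}c(x,y,B).
\]
The split is \emph{dense} if $q(x,A,B)\ge\lambda^{s+1}D^2n^{|A|-1}$. A vertex $z\in e\setminus\{x\}$ is a \emph{partner} of $x$ in $e$ if every split $(x,A,B)$ of $e$ with $z\in B$ is dense.
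\end{definition}

For every edge $xzR$ we have
\begin{equation}\label{eq:sym}
q(x,\{z\},R)=q(z,\{x\},R),
\end{equation}
since both sides count the pairs $(x',z')$ for which $x'zR$, $xz'R$ and $x'z'R$ are edges. The theorem follows from this symmetry and two counting lemmas.

\begin{lemma}\label{lem:partner}
In a $K_{s,t}^{(r)}$-free hypergraph on $n$ vertices, there are $O(\lambda Dn^{r-1})$ pairs $(x,T)$ such that $xT$ is an edge in which $x$ has no partner.
\end{lemma}

\begin{lemma}\label{lem:product}
In a $K_{s,t}^{(r)}$-free hypergraph on $n$ vertices with all codegrees at most $\Delta$, where $\Delta\ge1$,
\[
\sum q(x,A,B)\,q(x,B,A)=O\big(n^{2r-4}\Delta^{5-1/s}\big),
\]
the sum being over all splits of all edges.
\end{lemma}

We first deduce the theorem and then prove the lemmas in the two subsections below.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Let $\cG$ be $K_{s,t}^{(r)}$-free with $n$ vertices and let $\Delta=D/\lambda$. Apply Lemma \ref{lem:greedy} to the set $E$ of edges whose base has codegree greater than $\Delta$. The sets $T_i$ again satisfy \eqref{eq:KST}, so $\Delta^{s-2}\sum_id(T_i)\le\sum_id(T_i)^{s-1}=O(n^{s-1})$. By \eqref{eq:param},
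\[
|E|=O(\lambda^{s-2}Dn^{r-1})=O(\lambda Dn^{r-1}).
\]
After deleting $E$, we may therefore assume that all codegrees in $\cG$ are at most $\Delta$.

By Lemma \ref{lem:partner}, it remains to count the edges $e$ in which every vertex $x$ has a partner $f(x)$. The map $f\colon e\to e$ has no fixed point and $|e|$ is odd, so $f$ is not an involution. Thus we can write $e=xzR$ with $z=f(x)$ and $f(z)\in R$. The splits $(x,R,\{z\})$ and $(z,\{x\},R)$ are then dense, and \eqref{eq:sym} gives
\[
q(x,R,\{z\})\,q(x,\{z\},R)\ge\lambda^{2s+2}D^4n^{r-3}.
\]
By Lemma \ref{lem:product}, the number of such edges is $O(\lambda^{-2s-7}D^{1-1/s}n^{r-1})$, which is $O(\lambda Dn^{r-1})$ by \eqref{eq:param}.
\end{proof}

Both lemmas rely on an observation used in \cite{BGJS,MY}. For an $s$-set $S$, let $C(S)$ be the union of a maximal family of pairwise disjoint sets $T$ with $S\subset N(T)$. Then $C(S)$ meets every $T$ with $S\subset N(T)$, and $|C(S)|<rt$ if the hypergraph is $K_{s,t}^{(r)}$-free.

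\subsection{Finding partners}

\begin{proof}[Proof of Lemma \ref{lem:partner}]
At most $2^r\lambda Dn^{r-1}$ of the pairs have $d(T)\le2^r\lambda D$. Let $p$ be the number of the remaining pairs. For such a pair $(x,T)$, call a vertex $y\in N(T)\setminus\{x\}$ \emph{good} if
\[
c(x,y,B)<\lambda^sDn^{|A|-1}
\]
for every split $(x,A,B)$ of $xT$ which is not dense. There are fewer than $2^{r-1}$ such splits, and by the definition of density each rules out fewer than $\lambda D$ vertices. So at least $\lambda D$ vertices are good. It follows that there are $\Omega(p(\lambda D)^{s-1})$ tuples $(x,T,y_1,\dots,y_{s-1})$ in which $(x,T)$ is one of the $p$ pairs and the $y_j$ are distinct good vertices.

To bound the number of tuples from above, first choose $x,y_1,\dots,y_{s-1}$, in at most $n^s$ ways, and let $S$ be the set of these vertices. Any possible $T$ contains a vertex $z\in C(S)$. As $z$ is not a partner of $x$, some split $(x,A,B)$ of $xT$ with $z\in B$ is not dense. For each value of $|B|$ there are $O(n^{|B|-1})$ choices for $B$, because $B$ meets $C(S)$. There are then at most $c(x,y_1,B)<\lambda^sDn^{|A|-1}$ choices for $A$. By \eqref{eq:param}, the total is
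\[
O(\lambda^sDn^{s+r-3})=O((\lambda D)^sn^{r-1}).
\]
Comparing the two bounds gives $p=O(\lambda Dn^{r-1})$.
\end{proof}

\subsection{Counting splits which are dense in both directions}

\begin{proof}[Proof of Lemma \ref{lem:product}]
It suffices to treat the splits with $|A|=a$ and $|B|=b$, for fixed $a,b\ge1$ with $a+b=r-1$. A \emph{frame} is a tuple $F=(A,B,y,A',z,B')$ with $|A|=a$ and $|B|=b$ such that $yAB$, $yA'B$, $zAB$ and $zAB'$ are edges, not necessarily distinct. Put
\[
U_F=N(AB)\cap N(A'B)\cap N(AB').
\]
By the definition of $q$, the sum to be estimated equals $\sum_F|U_F|$.

Any $r-a$ vertices lie together in at most $\Delta n^{a-1}$ edges. So, given $A$ and $B$, there are at most $\Delta^2n^{a-1}$ choices for $(y,A')$, and likewise at most $\Delta^2n^{b-1}$ choices for $(z,B')$. Hence there are at most $M:=n^{2r-4}\Delta^4$ frames.

Now count the pairs $(F,S)$ where $S$ is an $s$-subset of $U_F$. Since $S\subset N(AB)$, the set $C(S)$ meets $A$ or $B$. In the first case, choose $A'$ and $B$ in at most $n^{r-1}$ ways, and then $S$ and $y$ inside $N(A'B)$ in at most $\Delta^{s+1}$ ways. Next choose $A$ meeting $C(S)$ in $O(n^{a-1})$ ways, and finally $(z,B')$ in at most $\Delta^2n^{b-1}$ ways. The second case is symmetric. Therefore
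\[
\sum_F\binom{|U_F|}{s}=O(n^{2r-4}\Delta^{s+3})=O(M\Delta^{s-1}),
\]
and \eqref{eq:convex} with $k=s$ gives $\sum_F|U_F|=O(M\Delta^{1-1/s})$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item Lemma \ref{lem:greedy} reduces the upper bound to the Zarankiewicz problem. If $z$ is the largest number of ones in an $n\times n$ zero-one matrix with no all-one $t\times(s-1)$ submatrix, then the proof of Theorem \ref{thm:main} shows that $\ex(n,K_{s,t}^{(r)})\le3n^{r-2}(z+n)$.

\item The bound $(4t-2)\binom n2$ in Theorem \ref{thm:main} is exactly six times the lower bound of Mubayi and Verstra\"ete \cite{MV}, for every $t$. We do not know the right coefficient for large $t$.

\item For $r=3$ and $3\le s\le t$, the exponent in Theorem \ref{thm:odd} is still larger than the value $3-\frac2s$ conjectured in \cite{MV}.
\end{itemize}

\begin{thebibliography}{99}

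\bibitem{BGJS} D. Brada\v{c}, L. Gishboliner, O. Janzer and B. Sudakov, Asymptotics of the hypergraph bipartite Tur\'an problem, \emph{Combinatorica} 43 (2023), 429--446; arXiv:2203.05497.

\bibitem{Er} P. Erd\H{o}s, Problems and results in combinatorial analysis, \emph{Congr. Numer.} 19 (1977), 3--12.

\bibitem{EJM} B. Ergemlidze, T. Jiang and A. Methuku, New bounds for a hypergraph bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 176 (2020), 105299.

\bibitem{Fu} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{HMY} H. Huang, J. Ma and T. Yang, Extremal hypergraphs without generalized 4-cycles, arXiv:2609.37744.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{MY} J. Ma and T. Yang, A hypergraph bipartite Tur\'an problem with odd uniformity, arXiv:2403.04318.

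\bibitem{MV} D. Mubayi and J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{XZG} Z. Xu, T. Zhang and G. Ge, Some extremal results on hypergraph Tur\'an problems, arXiv:1905.01685.

\bibitem{Zh} L. Zhang, Extremal 3-uniform hypergraphs without generalized 4-cycles, arXiv:2610.34038.

\end{thebibliography}

\end{document}
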